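\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fol}{\mathrm{F\text{\o}l}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Growth of tempered sequences and the structure of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amenable group, F\o{}lner sequence, tempered sequence, approximate group, harmonic cocycle}

\begin{abstract}
We show that the growth rate of tempered F\o{}lner sequences carries algebraic information. If an infinite finitely generated amenable group has no finite index subgroup mapping onto $\Z$, then the size of the $n$-th term of any tempered sequence eventually exceeds a constant times the F\o{}lner function at $\lambda^n$, for every $\lambda$. Hence tempered sequences grow faster than doubly exponentially in the Grigorchuk group and in simple groups of exponential growth, and no upper bound is valid for all amenable groups.

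At the other extreme, a finitely generated torsion-free group has tempered sequences below every super-exponential rate if and only if it is a virtually solvable subgroup of some $\GL_d(\Q)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{F\o{}lner sequence} in a countable group $G$ is a sequence $\{F_n\}$ of finite nonempty sets such that $|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$. The groups which have one are the \emph{amenable} groups. Ergodic averages over a F\o{}lner sequence always converge in mean, but they need not converge pointwise. Lindenstrauss \cite{Lin} proved that they do under the following condition, which can always be achieved by passing to a subsequence.

\begin{defn}
A F\o{}lner sequence $\{F_n\}$ is \emph{tempered}, with constant $C$, if
\[
\Bigl|\bigcup_{i<n}F_i^{-1}F_n\Bigr|\le C|F_n|\qquad\text{for all }n.
\]
We always take $C$ to be an integer.
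\end{defn}

This paper is about how sparse that subsequence has to be. In $\Z$ one may take $|F_n|=n$. Lindenstrauss showed that in the lamplighter group $|F_n|$ must grow super-exponentially, and Hochman \cite{Hoch} proved the same for every group containing $\Z^d$ for all $d$. Hochman left open the nonabelian groups of finite abelian rank. He also recorded Lindenstrauss's speculation that super-exponential growth is forced in every finitely generated group of exponential growth.

That speculation is now an easy consequence of the structure theorem of Breuillard, Green and Tao \cite{BGT}; see corollary \ref{cor:qual}, for which we claim no novelty. However, this argument gives no rate, and it does not distinguish between any two groups that are not virtually nilpotent. We show that the rates differ enormously from group to group, and that slow rates impose algebraic structure.

A group is \emph{virtually indicable} if some finite index subgroup maps onto $\Z$. A \emph{section} of $G$ is a quotient of a subgroup of $G$. For an amenable group $\Gamma$ with a finite symmetric generating set $S$, the F\o{}lner function is
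\[
\Fol_\Gamma(r)=\min\bigl\{|A| : \emptyset\ne A\subseteq\Gamma,\ |sA\setminus A|\le|A|/r\text{ for all }s\in S\bigr\}.
\]
Our first result is a lower bound.

\begin{thm*}
Let $\{F_n\}$ be a tempered sequence in $G$ with constant $C$. Let $\Gamma$ be an infinite finitely generated section of $G$ which is not virtually indicable. Then for every $\lambda>1$ and all large $n$,
\[
|F_n|\ge\frac1{16C}\,\Fol_\Gamma(\lambda^n).
\]
\end{thm*}

In particular, \emph{a finitely generated group of exponential growth which has a tempered sequence of at most doubly exponential growth is virtually indicable.} The theorem applies to all infinite finitely generated amenable groups that are simple or torsion; in the latter the abelian rank is zero. It also yields groups in which all tempered sequences outgrow any function given in advance. In contrast, every finitely generated amenable linear group has a tempered sequence with $|F_n|\le\exp(n^D)$ for some $D$ (theorem \ref{thm:linear}).

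Our second result identifies the groups in which super-exponential growth is the only restriction.

\begin{defn}
A group has \emph{almost exponential} tempered sequences if, for every function $\omega(n)\to\infty$, it has a tempered sequence with $|F_n|\le e^{n\omega(n)}$ for all large $n$.
\end{defn}

Write $\tau(G)$ for the largest locally finite normal subgroup of $G$.

\begin{thm*}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ has almost exponential tempered sequences, then $G/\tau(G)$ is isomorphic to a virtually solvable subgroup of $\GL_d(\Q)$ for some $d$.
\item If $G$ is a virtually solvable subgroup of $\GL_d(\Q)$ or of $\GL_d(\mathbb F_p(t))$, then $G$ has almost exponential tempered sequences.
\end{enumerate}
\end{thm*}

Thus among finitely generated torsion-free groups, a condition on the cardinalities of F\o{}lner sets characterizes the virtually solvable groups of finite rank. No solvability or linearity is assumed in part (1). Part (2) shows that Lindenstrauss's bound for the lamplighter group is optimal. We do not determine which subgroups $\tau(G)$ can occur in (1); this is discussed at the end of section \ref{sec:slow}.

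The main tool for the first theorem is a concentration inequality. In an amenable group that is not virtually indicable, the matrix coefficients of an almost invariant vector are nearly deterministic along a random walk, uniformly in time. This is proved in section \ref{sec:walk} and applied in section \ref{sec:cyclic}. It builds on Ozawa's proof of Gromov's theorem \cite{Oz} and on the work of Erschler and Ozawa \cite{EO}, who proved a law of large numbers for a single fixed cocycle. We need a statement which is uniform over vectors and times.

For the second theorem, we show in section \ref{sec:hirsch} that a long tempered sequence produces, in the limit, an approximate subgroup whose constant depends only on $C$. This approximate subgroup may be infinite, and we analyze it using \cite{BGT} and Carolino's locally compact version of that result \cite{Car}. Section \ref{sec:slow} contains the constructions.

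\section{Random walks and almost invariant vectors}\label{sec:walk}

Let $\Gamma$ be generated by a finite symmetric set $S$ containing $1$. Let $\mu$ be the average of $\delta_1$ and the uniform measure on $S$. Put $X_t=s_t\cdots s_1$, where the $s_i$ are independent with law $\mu$.

Given an orthogonal representation of $\Gamma$ on a real Hilbert space, we denote the action by $\xi\mapsto g\xi$ and set
\[
P\xi=\sum_s\mu(s)\,s\xi,\qquad \Phi(D)=\sum_s\mu(s)\,sDs^{-1}.
\]
Then $0\le P\le1$. The map $\Phi$ does not increase the operator norm $\|\cdot\|$, and as an operator on the Hilbert space of Hilbert--Schmidt operators it satisfies $0\le\Phi\le1$. By strict convexity, the fixed vectors of $P$ and of $\Phi$ are $\Gamma$-invariant.

Write $u\otimes u$ for the operator $v\mapsto\langle v,u\rangle u$. The covariance of one step of the walk, applied to a vector $\zeta$, is
\[
D(\zeta)=\sum_s\mu(s)\,(s\zeta-P\zeta)\otimes(s\zeta-P\zeta),
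\]
and its trace is $e(\zeta)=\|\zeta\|^2-\|P\zeta\|^2$.

The following lemma is a uniform version of the argument by which finite dimensional representations are produced in \cite{Oz,EO}. The last step is as in Shalom \cite{Sh}.

\begin{lem}\label{lem:spread}
Suppose $\Gamma$ is amenable and not virtually indicable. For every $\eta>0$ there is an $m$ such that, for every vector $\zeta$ in every orthogonal representation,
\[
\|(1-P)\zeta\|^2\le\frac{e(\zeta)}m\quad\Longrightarrow\quad\|\Phi^mD(\zeta)\|\le\eta\,e(\zeta).
\]
\end{lem}

\begin{proof}
Otherwise there are vectors $\zeta_m$ with
\[
e(\zeta_m)=1,\qquad\|(1-P)\zeta_m\|^2\le1/m,\qquad\|\Phi^mD(\zeta_m)\|>\eta.
\]
The cocycles $b_m(g)=g\zeta_m-\zeta_m$ are uniformly bounded on $S$. They therefore define a cocycle $b$ in an ultraproduct of the representations, and $\sum_s\mu(s)b(s)=0$.

Let $D=\sum_s\mu(s)\,b(s)\otimes b(s)$. For fixed $j$ and all $m\ge j$ we have $\|\Phi^jD(\zeta_m)\|>\eta$. The norm of a finite sum $\sum u_i\otimes u_i$ is the norm of the Gram matrix of the $u_i$, so it passes to the ultralimit. Hence $\|\Phi^jD\|\ge\eta$ for all $j$.

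By the spectral theorem, $\Phi^jD$ converges in Hilbert--Schmidt norm to an operator $D_\infty$ which is positive, nonzero and commutes with $\Gamma$. Let $p$ be the projection onto the eigenspace $V$ of a nonzero eigenvalue of $D_\infty$. Then $V$ is finite dimensional and invariant, and
\[
\sum_s\mu(s)\|pb(s)\|^2=\tr(pD)=\lim_j\tr(p\,\Phi^jD)=\tr(pD_\infty)>0.
\]

Consider the isometric action $v\mapsto gv+pb(g)$ on $V$. If $v$ were a fixed point, then $pb(g)=v-gv$ for all $g$. Averaging with respect to $\mu$ would give $Pv=v$, and hence $pb=0$. So there is no fixed point, and the image of $\Gamma$ in the isometry group of $V$ is infinite. This image is finitely generated, linear and amenable, so it is virtually solvable by the Tits alternative \cite{Tits}. But an infinite finitely generated virtually solvable group is virtually indicable, a contradiction.
\end{proof}

\begin{thm}\label{thm:conc}
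Suppose $\Gamma$ is amenable and not virtually indicable. For every $\eta>0$ there is an $\varepsilon>0$ with the following property. If $\xi,v$ are unit vectors in an orthogonal representation and $\langle(1-P)\xi,\xi\rangle\le\varepsilon$, then
\[
\Var\langle X_t\xi,v\rangle\le\eta\qquad\text{for all }t\ge0.
\]
\end{thm}

\begin{proof}
We have the telescoping sum
\[
X_t\xi-P^t\xi=\sum_{k=0}^{t-1}s_t\cdots s_{k+2}\,(s_{k+1}-P)P^k\xi.
\]
Given $s_{k+2},\dots,s_t$, the $k$-th term has mean zero and the later terms are determined. Therefore
\begin{equation}\label{eq:var}
\Var\langle X_t\xi,v\rangle\le\sum_{k=0}^{t-1}\|\Phi^{t-k-1}D(P^k\xi)\|.
\end{equation}
Let $e_k=e(P^k\xi)$. The $k$-th term of \eqref{eq:var} is at most $e_k$. Moreover $\sum_ke_k\le1$, and
\[
e_k=\langle(1-P^2)P^{2k}\xi,\xi\rangle\le2\varepsilon.
\]
Let $m$ be given by lemma \ref{lem:spread} for $\eta/2$, and divide the terms of \eqref{eq:var} into three classes.

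The terms with $t-k-1<m$ contribute at most $2m\varepsilon$. The terms with $e_k<m\|(1-P)P^k\xi\|^2$ contribute at most
\[
m\sum_{k\ge0}\langle(1-P)^2P^{2k}\xi,\xi\rangle\le m\langle(1-P)\xi,\xi\rangle\le m\varepsilon.
\]
Each remaining term is at most $\eta e_k/2$, by the lemma. The total is at most $3m\varepsilon+\eta/2$, so we may take $\varepsilon=\eta/(6m)$.
\end{proof}

\section{Tempered sequences and cyclic quotients}\label{sec:cyclic}

Let $\{F_n\}$ be a tempered sequence in $G$ with constant $C$. Let $\Gamma=H/H_0$ be an infinite finitely generated section of $G$. It is amenable, and we use the notation of section \ref{sec:walk} for it.

The group $\Gamma$ acts freely on $\Omega=H_0\backslash G$ by left multiplication, and so it acts orthogonally on $\ell^2(\Omega)$. To a finite nonempty set $F\subseteq G$ we attach the unit vector
\[
\xi_F(w)=\sqrt{|F\cap w|/|F|},\qquad w\in\Omega.
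\]
If $h\in H$ represents $\gamma\in\Gamma$, then $\gamma\xi_F=\xi_{hF}$ and $\|\gamma\xi_F-\xi_F\|^2\le|hF\triangle F|/|F|$. Thus $\xi_n=\xi_{F_n}$ satisfies $\langle(1-P)\xi_n,\xi_n\rangle\to0$.

We measure the invariance of $F_n$ by its \emph{escape time}
\[
T_n=\max\Bigl\{t\ge0:\|P^t\xi_n\|^2\ge\frac1{4C}\Bigr\}.
\]
This is finite because $\ell^2(\Omega)$ has no nonzero invariant vectors. The F\o{}lner property gives $T_n\to\infty$, but at no particular rate. Temperedness forces a rate.

\begin{thm}\label{thm:escape}
If $\Gamma$ is not virtually indicable, then $T_{n+1}/T_n\to\infty$.
\end{thm}

\begin{proof}
Fix $k\ge1$ and put $t=2kT_n$. Jensen's inequality for the spectral measure of $\xi_n$ gives
\[
\langle P^t\xi_n,\xi_n\rangle\ge\langle P^{2T_n}\xi_n,\xi_n\rangle^k\ge(4C)^{-k}.
\]
Let $A\subseteq\Omega$ be the support of $\xi_n$. Since $P^t$ has a symmetric nonnegative kernel,
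\begin{equation}\label{eq:schur}
\langle P^t\xi_n,\xi_n\rangle\le\max_{w\in A}\Pr(X_tw\in A).
\end{equation}
So there is a coset $w=H_0x$ with $\Pr(X_tw\in A)\ge(4C)^{-k}$. Let $E=xF_n^{-1}F_{n+1}$, and note that $|E|\le C|F_{n+1}|$.

Suppose $\gamma w\in A$. Then $\gamma$ has a representative $h\in H$ with $hx\in F_n$, and hence $h^{-1}F_{n+1}\subseteq E$. It follows that $\gamma^{-1}\xi_{n+1}\le\sqrt C\,\xi_E$ pointwise, so that
\[
\langle\gamma^{-1}\xi_{n+1},\xi_E\rangle\ge C^{-1/2}.
\]
Now $X_t^{-1}$ has the same law as $X_t$. So the random variable $Z=\langle X_t\xi_{n+1},\xi_E\rangle$ is at least $C^{-1/2}$ with probability at least $(4C)^{-k}$.

If $T_{n+1}<t$, then $\mathbb EZ\le\|P^t\xi_{n+1}\|<\frac12C^{-1/2}$, and consequently $\Var Z\ge(4C)^{-k-1}$. For large $n$ this contradicts theorem \ref{thm:conc}. Hence $T_{n+1}\ge2kT_n$ for all large $n$.
\end{proof}

A standard truncation argument converts escape time into size.

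\begin{lem}\label{lem:cheeger}
If $T_n\ge1$, then $\displaystyle\Fol_\Gamma\Bigl(\frac{\sqrt{T_n}}{8|S|\sqrt C}\Bigr)\le16C|F_n|$.
\end{lem}

\begin{proof}
Write $T=T_n$ and $f=P^T\xi_n\ge0$. Then $\|f\|_2^2\ge1/(4C)$ and $\|f\|_1\le|F_n|^{1/2}$. Also
\[
\sum_{s\in S}\|sf-f\|_2^2=4|S|\langle(1-P)f,f\rangle\le4|S|\max_{0\le x\le1}(1-x)x^{2T}\le\frac{2|S|}T.
\]
Let $\theta=(16C)^{-1}|F_n|^{-1/2}$ and $u=\max(f-\theta,0)$. The support of $u$ has at most $16C|F_n|$ points. Since $u^2\ge f^2-2\theta f$, we have $\|u\|_2^2\ge1/(8C)$. Since $\|su-u\|_2\le\|sf-f\|_2$, the Cauchy--Schwarz inequality gives
\[
\sum_{s\in S}\|s(u^2)-u^2\|_1\le2\|u\|_2\sum_{s\in S}\|su-u\|_2\le8|S|\sqrt{C/T}\,\|u^2\|_1.
\]
Decompose $u^2$ into its level sets, and each level set into its intersections with the $\Gamma$-orbits. One of the resulting nonempty sets $A$ satisfies
\[
\sum_{s\in S}|sA\triangle A|\le8|S|\sqrt{C/T}\,|A|.
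\]
As the action is free, $A$ may be regarded as a subset of $\Gamma$.
\end{proof}

By theorem \ref{thm:escape}, $T_n$ eventually exceeds every exponential function of $n$. Together with the lemma, this proves the first theorem of the introduction:

\begin{thm}\label{thm:lower}
If $\Gamma$ is not virtually indicable, then for every $\lambda>1$ we have $16C|F_n|\ge\Fol_\Gamma(\lambda^n)$ for all large $n$.
\end{thm}

\begin{cor}\label{cor:double}
If $\Gamma$ is not virtually indicable, and $|S^r|\ge\exp(r^\alpha)$ for some $\alpha>0$ and all large $r$, then $\frac1n\log\log|F_n|\to\infty$.
\end{cor}

\begin{proof}
Use the inequality $\Fol_\Gamma(2r)\ge|S^r|/2$ of Coulhon and Saloff-Coste \cite{CS}. To recall its proof, a set $A$ as in the definition of $\Fol_\Gamma(2r)$ satisfies $|gA\cap A|\ge|A|/2$ for all $g\in S^r$, while $\sum_{g\in\Gamma}|gA\cap A|=|A|^2$.
\end{proof}

\begin{cor}\label{cor:nobound}
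For every $f:\mathbb N\to\mathbb N$ there is a finitely generated amenable group in which every tempered sequence satisfies $|F_n|\ge f(n)$ for all large $n$.
\end{cor}

\begin{proof}
By a theorem of Erschler \cite{Er06}, there is an amenable group $H=\langle h_1,\dots,h_k\rangle$ with $\Fol_H(n)\ge nf(n)$ for all large $n$. Let $\iota$ be the involution exchanging the factors of $H\times H$. Let $H_1\le(H\times H)\rtimes\langle\iota\rangle$ be generated by the involutions $\iota$ and $(h_i,h_i^{-1})\iota$. Then $H_1$ has finite abelianization, and $H$ is a section of $H_1$.

Let $\Gamma_0$ be an infinite finitely generated simple amenable group \cite{JM}, and put $G=H_1\wr\Gamma_0$. The normal closure of $\Gamma_0$ in $G$ is perfect and has no proper finite index subgroup. It has finite index, since the quotient is the abelianization of $H_1$. So $G$ is not virtually indicable.

Finally, $\Fol_G(r)\ge\Fol_H(cr)$ for some $c>0$, because $H$ is a section of $G$ (see \cite{Er03}). Apply theorem \ref{thm:lower} with $\Gamma=G$.
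\end{proof}

\section{Tempered sequences and Hirsch length}\label{sec:hirsch}

In this section $G$ is generated by a finite symmetric set $S$ containing $1$. A \emph{$K$-approximate subgroup} is a symmetric set $A\ni1$, possibly infinite, such that $A^2$ is covered by $K$ left translates of $A$. We need three known results.

\begin{thm*}
\textup{(Breuillard--Green--Tao \cite[Theorem 1.6]{BGT})} A finite $K$-approximate subgroup of any group is covered by $O_K(1)$ left cosets of a finitely generated virtually nilpotent subgroup of Hirsch length $O_K(1)$.
\end{thm*}

\begin{thm*}
\textup{(Sanders \cite{San}; see \cite[Theorem 5.3]{BGT})} If $A$ is a finite $K$-approximate subgroup, then there is an $O_K(1)$-approximate subgroup $D$ with $D^8\subseteq A^4$ and $|A|\le O_K(|D|)$.
\end{thm*}

\begin{thm*}
\textup{(Carolino \cite[Theorem 1.9]{Car}; see also \cite{TT})} Let $W$ be an open precompact $K$-approximate subgroup of a locally compact Hausdorff group. Then $W$ is covered by $O_K(1)$ left cosets of an open subgroup $L_0$ which has a compact normal subgroup $H$ such that $L_0/H$ is a Lie group.
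\end{thm*}

We also use two elementary facts about a subgroup $N$.

\begin{enumerate}
\item[(a)] If $A$ is a $K$-approximate subgroup, then each set $xA\cap yN$ lies in one left translate of $A^2\cap N$. Hence $A^2\cap N$ is a $K^3$-approximate subgroup. Also, if $k$ left cosets of $N$ cover $A$, then so do $k$ left translates of $A^2\cap N$.
\item[(b)] If $N\le G$ has infinite index, then $S^k$ meets more than $k$ left cosets of $N$.
\end{enumerate}

Let $D$ be symmetric with $1\in D$. Write $E\preceq_kD$ if, for any $g_1,\dots,g_k\in E$, there are $i\ne j$ with $g_i^{-1}g_j\in D$. This implies that $k$ left translates of $D$ cover $E$. Unlike covering, the relation $\preceq_k$ is preserved under pointwise limits of subsets of $G$.

For a finite nonempty set $F$ and an integer $C\ge1$, let
\[
\Sigma_C(F)=\{g\in G:|gF\cap F|\ge|F|/(2C)\}.
\]
This is a finite symmetric set containing $1$. The next lemma adapts to sequences an argument which Tao \cite{Tao} gave for a single set.

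\begin{lem}\label{lem:count}
Let $C$ and $M$ be positive integers.
\begin{enumerate}
\item If $|F_i^{-1}F_{i+1}|\le C|F_{i+1}|$ for $1\le i\le n$, then
\[
|\Sigma_C(F_1)\cdots\Sigma_C(F_n)F_{n+1}|\le(2C^2)^n|F_{n+1}|.
\]
\item If $|EF|\le M|F|$ and $|F^{-1}F'|\le C|F'|$, then $E\preceq_{2CM}\Sigma_C(F')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $z$ in the product, fix an expression $z=x_1\cdots x_na_{n+1}$ with $x_i\in\Sigma_C(F_i)$ and $a_{n+1}\in F_{n+1}$. Each $x_i$ can be written as $a_ib_i^{-1}$ with $a_i,b_i\in F_i$ in at least $|F_i|/(2C)$ ways. Different choices give different tuples
\[
(a_1,\,b_1^{-1}a_2,\,\dots,\,b_n^{-1}a_{n+1})\in F_1\times F_1^{-1}F_2\times\dots\times F_n^{-1}F_{n+1},
\]
and the product of the entries of each tuple is $z$. The set on the right has at most $C^n|F_1|\cdots|F_{n+1}|$ elements, and the claim follows.

(2) Given $2CM$ elements $g_i\in E$, some point $z$ lies in $2C$ of the sets $g_iF$. For these $2C$ indices we have $g_i\in zF^{-1}$, so the sets $g_iF'$ all lie in $zF^{-1}F'$, which has at most $C|F'|$ elements. By inclusion--exclusion, two of them have at least $|F'|/(2C-1)$ points in common.
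\end{proof}

Applying (1) with $n=2$ and then (2), we find that if $|F_i^{-1}F_{i+1}|\le C|F_{i+1}|$ for $i=1,2,3$, then
\begin{equation}\label{eq:four}
\Sigma_C(F_1)\Sigma_C(F_2)\preceq_{8C^5}\Sigma_C(F_4).
\end{equation}
In particular, if $|F^{-1}F|\le K|F|$, then $\Sigma_K(F)$ is an $8K^5$-approximate subgroup. Slow growth produces many sets of this kind.

\begin{lem}\label{lem:doubling}
Suppose that $|F_i^{-1}F_{i+1}|\le C|F_{i+1}|$ for $i<m$ and that $|F_m|\le e^{am}$. Then at least $m/2-1$ of the sets satisfy $|F_i^{-1}F_i|\le K|F_i|$, where $K\ge C$ is an integer depending only on $a$ and $C$.
\end{lem}

\begin{proof}
The numbers $\log(C|F_{i+1}|/|F_i|)$ are nonnegative, and their sum is at most $(a+\log C)m$. So $|F_{i+1}|\le Ce^{2a}|F_i|$ for at least $m/2-1$ indices. For each of these, Ruzsa's triangle inequality gives
\[
|F_i^{-1}F_i|\le\frac{|F_i^{-1}F_{i+1}|^2}{|F_{i+1}|}\le C^3e^{2a}|F_i|.\qedhere
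\]
\end{proof}

\begin{cor}\label{cor:qual}
If $G$ is not virtually nilpotent, then every tempered sequence in $G$ satisfies $\frac1n\log|F_n|\to\infty$.
\end{cor}

\begin{proof}
Otherwise there is a $K$ such that $|F_n^{-1}F_n|\le K|F_n|$ infinitely often. For each such $n$, the set $\Sigma_K(F_n)$ is covered by $k=O_K(1)$ cosets of a virtually nilpotent subgroup. For large $n$ it contains $S^k$, and (b) applies.
\end{proof}

When the growth is only almost exponential this argument fails, because $K$ depends on how invariant the sets are. We will instead use the fact that the constant in \eqref{eq:four} does not involve $K$. First we record what the finite theory gives.

\begin{lem}\label{lem:finite}
For every $K$ there are integers $h,k_0,k_1,\dots$ with the following property. If $|F^{-1}F|\le K|F|$, then there are a virtually nilpotent subgroup $N(F)$ of Hirsch length at most $h$ and symmetric sets $A_j(F)\ni1$, $j\ge0$, such that
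\[
A_{j+1}(F)^2\subseteq A_j(F)\subseteq N(F)\cap\Sigma_K(F)^8,\qquad\Sigma_K(F)\preceq_{k_j}A_j(F).
\]
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma_K(F)$, and let $N(F)$ be given by the Breuillard--Green--Tao theorem. By (a), $D_0=\Sigma^2\cap N(F)$ is an $O_K(1)$-approximate subgroup with $|\Sigma|\le O_K(|D_0|)$. Repeated use of Sanders's theorem gives approximate subgroups $D_j$ with
\[
D_{j+1}^8\subseteq D_j^4,\qquad|\Sigma|\le O_{K,j}(|D_j|).
\]
Put $A_j(F)=D_j^4$. The translates $gD_j$ with $g\in\Sigma$ lie in $\Sigma^9$, and $|\Sigma^9|\le O_{K,j}(|D_j|)$. So among any $k_j=O_{K,j}(1)$ of these translates, two intersect.
\end{proof}

Call a finite sequence $F_1,\dots,F_m$ of finite nonempty sets a \emph{$(C,r)$-chain} if $|F_i^{-1}F_j|\le C|F_j|$ for all $i<j$, and $S^r\subseteq\Sigma_C(F_i)$ for all $i$. A subsequence of a chain is a chain.

\begin{prop}\label{prop:chain}
For every $C$ there is an $r=r(C)\ge1$ with the following property. Suppose that for some $K\ge C$ there are arbitrarily long $(C,r)$-chains in $G$ all of whose members satisfy $|F^{-1}F|\le K|F|$. Then $G$ is elementary amenable of finite Hirsch length.
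\end{prop}

\begin{proof}
The value of $r$ is specified at the end of the proof.

\emph{Step 1: passing to a limit.} For each $R$, a sufficiently long chain has four members for which the sets $\Sigma_C(F)\cap S^R$ coincide. Denote them, in order, by $F_1^R,\dots,F_4^R$. Along a subsequence of values of $R$ we have pointwise convergence
\[
\Sigma_C(F_1^R)\to\Sigma,\qquad N(F_1^R)\to\Lambda,\qquad A_j(F_1^R)\to A_j\quad(j\ge0).
\]
Then $\Sigma_C(F_i^R)\to\Sigma$ for each $i\le4$. By \eqref{eq:four} we get $\Sigma^2\preceq_{8C^5}\Sigma$. So $\Sigma$ is an $8C^5$-approximate subgroup, and it contains $S^r$.

The set $\Lambda$ is a subgroup. Each of its finitely generated subgroups lies in some $N(F_1^R)$, so $\Lambda$ is locally virtually nilpotent of Hirsch length at most $h$. From lemma \ref{lem:finite} we get
\[
A_{j+1}^2\subseteq A_j\subseteq\Lambda,\qquad\Sigma\preceq_{k_j}A_j.
\]
Finally, lemma \ref{lem:count}(1) for the constant sequence $F_1^R$ gives
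\[
|A_0(F_1^R)F_1^R|\le(2K^2)^8|F_1^R|.
\]
By lemma \ref{lem:count}(2), $A_0(F_1^R)\preceq_\ell\Sigma_C(F_2^R)$ with $\ell$ independent of $R$. Hence $A_0\preceq_\ell\Sigma$.

\emph{Step 2: a locally compact completion.} This step follows the construction of locally compact models due to Hrushovski \cite{Hr}; see also \cite{BGT}. The finite intersections of conjugates of the sets $A_j$ form a base of identity neighborhoods for a group topology on $G$, which need not be Hausdorff.

We claim that $\Sigma$ is totally bounded. For $g\in G$, the set $g^{-1}\Sigma g$ lies in a power of $\Sigma$, so it is covered by finitely many left translates of $A_{j+1}$. Thus $\Sigma$ is covered by finitely many left translates of $gA_{j+1}g^{-1}$. Now if a set is covered by finitely many left translates of each of the symmetric sets $U_1,\dots,U_n$, then it is covered by finitely many left translates of $\bigcap_iU_i^2$. The claim follows.

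Since $A_0\preceq_\ell\Sigma$, the neighborhood $A_0$ is totally bounded too. By Weil's theorem, the Hausdorff completion of $G$ is locally compact. Let $L$ be its quotient by the identity component, and let $\pi:G\to L$ be the natural map. The group $L$ is totally disconnected and locally compact.

The subgroup $\Lambda$ is open in $G$. Its closure in the completion is therefore an open subgroup, which contains the identity component and has preimage $\Lambda$. So $\Lambda=\pi^{-1}(U)$ for an open subgroup $U\le L$.

Let $D$ be the closure of $\pi(\Sigma)$. It is a compact $8C^5$-approximate subgroup. Finitely many translates of $D$ cover the closure of $\pi(A_0)$, which is a neighborhood of $1$. So $D$ has nonempty interior, and $D^2$ is a neighborhood of $1$. Let $W$ be the interior of $D^3$. Then $D\subseteq W$ and $W^2\subseteq D^6$. Hence $W$ is an open precompact $(8C^5)^5$-approximate subgroup containing $\pi(S^r)$.

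\emph{Step 3: the structure of $G$.} Apply Carolino's theorem to $W$, obtaining $L_0$ and $H$. The Lie group $L_0/H$ is totally disconnected, hence discrete. By (a), the image of $W^2\cap L_0$ in $L_0/H$ is a finite $O_C(1)$-approximate subgroup.

By the Breuillard--Green--Tao theorem and (a), there is a subgroup $H\le L_1\le L_0$ such that $L_1/H$ is finitely generated and virtually nilpotent, and $W$ is covered by at most $k$ left cosets of $L_1$. Here $k$ depends only on $C$, and we set $r(C)=k$. Then $S^k$ meets at most $k$ left cosets of $G_1=\pi^{-1}(L_1)$, so $G_1$ has finite index in $G$ by (b).

The group $M=\pi^{-1}(H)$ is normal in $G_1$, and $G_1/M$ is finitely generated and virtually nilpotent. Since $H$ is compact and $U$ is open, $M\cap\Lambda$ has finite index in $M$. So $M$ is locally virtually nilpotent of finite Hirsch length, and the proposition follows.
\end{proof}

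We can now prove part (1) of the second theorem, in a slightly stronger form.

\begin{thm}\label{thm:hirsch}
Let $G$ be a finitely generated group. Suppose that $G/\tau(G)$ is not isomorphic to a virtually solvable subgroup of any $\GL_d(\Q)$. Then there is a function $\omega(n)\to\infty$ such that every tempered sequence in $G$ satisfies $|F_n|>e^{n\omega(n)}$ for all large $n$.
\end{thm}

\begin{proof}
If $G$ is elementary amenable of finite Hirsch length, then $G/\tau(G)$ is virtually a torsion-free solvable group of finite rank \cite{HL,We}, and such groups embed in $\GL_d(\Q)$; see \cite[Chapter 5]{LR}. So $G$ does not satisfy the conclusion of proposition \ref{prop:chain}.

Let $a_C(m)$ be the infimum of $\frac1m\log|F_m|$ over all $(C,r(C))$-chains of length $m$. By lemma \ref{lem:doubling} and proposition \ref{prop:chain}, $a_C(m)\to\infty$ as $m\to\infty$, for each integer $C$. By diagonalization, choose $\omega(n)\to\infty$ such that
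\[
\omega(n)=o\bigl(a_C(\lfloor n/2\rfloor)\bigr)\qquad\text{for every }C.
\]
Let $\{F_n\}$ be tempered with constant $C$. For large $n$, the last $\lfloor n/2\rfloor$ terms of $F_1,\dots,F_n$ form a $(C,r(C))$-chain. Hence, for large $n$,
\[
\log|F_n|\ge\lfloor n/2\rfloor\,a_C(\lfloor n/2\rfloor)>n\omega(n).\qedhere
\]
\end{proof}

\section{Slowly growing tempered sequences}\label{sec:slow}

Let $G$ and $S$ be as in the previous section, and suppose that $N\lhd G$ has a virtually abelian quotient $\bar G=G/N$. For each element of $\bar G$ choose a lift of the same word length, and let $Y_r\subseteq S^r$ be the set of lifts of the ball of radius $r$. Since $\bar G$ is virtually abelian, $|Y_{r+1}|/|Y_r|\to1$ and $|Y_{2r}|\le C_0|Y_r|$ for some $C_0$.

Given a nondecreasing sequence of positive integers $r_n\to\infty$ and finite nonempty sets $V_n\subseteq N$, define
\[
F_n=Y_{r_n}V_n,\qquad W_n=S\cup\bigcup_{i<n}F_i^{-1},\qquad E_n=N\cap S^{2r_n}W_nS^{r_n}.
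\]
The finite set $E_n$ does not depend on $V_n$.

\begin{lem}\label{lem:glue}
If $|E_nV_n|/|V_n|\to1$, then $\{F_n\}$ is a tempered F\o{}lner sequence.
\end{lem}

\begin{proof}
We have $|F_n|=|Y_{r_n}||V_n|$. The image of $W_n$ in $\bar G$ lies in the ball of radius $r_n$. Hence
\[
W_nF_n\subseteq Y_{2r_n}E_nV_n,\qquad F_n\subseteq SF_n\subseteq Y_{r_n+1}E_nV_n.
\]
The first inclusion gives temperedness, and the second gives the F\o{}lner property.
\end{proof}

One consequence is that theorem \ref{thm:escape} characterizes the groups to which it applies.

\begin{prop}
A finitely generated amenable group $G$ which is virtually indicable has a tempered sequence whose escape times, computed for $\Gamma=G$, satisfy $T_n\le n$ for all large $n$.
\end{prop}

\begin{proof}
Such a group has an infinite virtually abelian quotient $\bar G=G/N$. Since $N$ is amenable, we can successively choose $V_n$ with $|E_nV_n|\le(1+1/n)|V_n|$. The resulting sequence is tempered with constant $C=\lceil2C_0\rceil$, whatever the $r_n$ are. By \eqref{eq:schur},
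\[
\|P^t\xi_n\|^2\le|Y_{r_n}|\max_{q\in\bar G}\Pr(X_{2t}N=q).
\]
The maximum tends to $0$ as $t\to\infty$. So $T_n$ is bounded by a function of $r_n$, and it suffices to let $r_n$ grow slowly enough.
\end{proof}

To control $|F_n|$ we need to control the sets $V_n$. For linear groups this can be done with a height function.

\begin{lem}\label{lem:filtration}
Let $G\le\GL_d(\mathbb K)$ be finitely generated and amenable, where $\mathbb K$ is a field. Then there is a normal subgroup $N$, with $G/N$ virtually abelian, which is an increasing union of finite symmetric sets $N_k\ni1$, $k\ge0$, such that
\[
N_k^2\subseteq N_{k+1},\qquad sN_ks^{-1}\subseteq N_{k+1}\quad(s\in S),\qquad\log|N_k|=O(k^b)
\]
for some $b$. If $\mathbb K$ is $\Q$ or $\mathbb F_p(t)$, one can take $b=1$.
\end{lem}

\begin{proof}
By the Tits alternative and the Lie--Kolchin--Mal'cev theorem, $G$ has a unipotent normal subgroup $N$ with $G/N$ virtually abelian. The subspaces
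\[
\{v:(x_1-1)\cdots(x_j-1)v=0\text{ for all }x_1,\dots,x_j\in N\}
\]
form a $G$-invariant flag. In an adapted basis, $G$ is block upper triangular and the elements of $N$ have identity diagonal blocks. Let $\ell(i)$ be the number of the block containing the $i$-th coordinate.

Let $u_1,\dots,u_m$ be the entries of the elements of $S$ in this basis. For $a$ in the ring which they generate, put
\[
\|a\|=\min\Bigl\{\sum_\alpha|c_\alpha|2^{|\alpha|}:a=\sum_\alpha c_\alpha u^\alpha,\ c_\alpha\in\Z\Bigr\},
\]
where $\alpha$ runs over multi-indices. This function is subadditive and submultiplicative. For $\rho\ge1$ let
\[
N(\rho)=\{x\in N:\|x_{ij}\|\le\rho^{\ell(j)-\ell(i)}\text{ whenever }\ell(i)<\ell(j)\}.
\]
Matrix multiplication shows that $N(\rho)^2\subseteq N(d\rho)$ and $sN(\rho)s^{-1}\subseteq N(4d^2\rho)$ for $s\in S$. So we may take for $N_k$ the set of $x$ such that both $x$ and $x^{-1}$ lie in $N((4d^2)^k)$.

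It remains to count. An element with $\|a\|\le2^n$ is a polynomial in the $u_i$ of degree at most $n$ whose coefficients have absolute values summing to at most $2^n$. There are $\exp O(n^{m+1})$ such elements. If $\mathbb K$ is $\Q$ or $\mathbb F_p(t)$, let $q$ be a common denominator of the $u_i$. Then $q^na$ is an integer of absolute value $e^{O(n)}$, or a polynomial in $t$ of degree $O(n)$, respectively. In these cases there are only $e^{O(n)}$ such elements.
\end{proof}

The following theorem includes part (2) of the second theorem of the introduction.

\begin{thm}\label{thm:linear}
Let $G\le\GL_d(\mathbb K)$ be finitely generated and amenable. Then $G$ has a tempered sequence with $|F_n|\le\exp(n^D)$ for some $D$ and all large $n$. If $\mathbb K$ is $\Q$ or $\mathbb F_p(t)$, then $G$ has almost exponential tempered sequences.
\end{thm}

\begin{proof}
Let $N$ and $N_k$ be as in lemma \ref{lem:filtration}. Choose a nondecreasing integer-valued function $c(r)\ge0$ with $N\cap S^{4r}\subseteq N_{c(r)}$.

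For $0\le l\le k$, the sets $(N_{k-l})^jN_k$ with $0\le j\le2^l$ increase from $N_k$ to a subset of $N_{k+1}$. So one of them, which we call $V(k,l)$, satisfies
\begin{equation}\label{eq:pigeon}
|N_{k-l}V(k,l)|\le\Bigl(\frac{|N_{k+1}|}{|N_k|}\Bigr)^{2^{-l}}|V(k,l)|.
\end{equation}
We take $V_n=V(k_n,l_n)$, for sequences $k_n$ and $l_n$ to be chosen, with $k_n$ increasing and $k_0=0$. Then $W_n\subseteq N_{k_{n-1}+1}S^{r_n}$. Thus each element of $E_n$ has the form
\[
gxg'=(gxg^{-1})(gg'),\qquad g,g'\in S^{2r_n},\quad x\in N_{k_{n-1}+1},\quad gg'\in N.
\]
It follows that $E_n\subseteq N_{k_n-l_n}$, provided that
\begin{equation}\label{eq:gap}
k_n-l_n\ge k_{n-1}+2r_n+c(r_n)+2.
\end{equation}
By lemma \ref{lem:glue}, it is enough to arrange that \eqref{eq:gap} holds for large $n$ and that the factor in \eqref{eq:pigeon} tends to $1$.

For the first statement, take $k_n=n^2$ and $l_n=n$, and let $r_n$ grow so slowly that $2r_n+c(r_n)+3\le n$ for large $n$. Both conditions then hold, and $\log|F_n|=O(n^{2b})$.

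For the second statement, fix $a>0$ with $\log|N_k|\le ak$ for all $k\ge1$. Call $k$ \emph{good} if $|N_{k+1}|\le e^{4a}|N_k|$. For every $m$, at most half of the integers in $[1,m]$ fail to be good. Put
\[
l_n=r_n,\qquad d_n=3r_n+c(r_n)+2,
\]
and let $k_n$ be the least good integer with $k_n\ge k_{n-1}+d_n$. Again both conditions hold. The integers skipped in this process are not good, so $k_n\le\sum_{i\le n}d_i+k_n/2$, and hence $k_n\le2nd_n$. Therefore
\[
\log|F_n|\le\log|Y_{r_n}|+a(2nd_n+1).
\]
Given $\omega(n)\to\infty$, the right side is eventually at most $n\omega(n)$ if $r_n$ grows slowly enough.
\end{proof}

Several questions remain. We have not characterized the locally finite normal subgroups which are compatible with almost exponential tempered sequences, although the lamplighter group, a subgroup of $\GL_2(\mathbb F_2(t))$, shows that they can be infinite. We do not know whether the rate in corollary \ref{cor:double} can be improved. Also, our lower bounds concern temperedness, and they do not exclude slowly growing sequences which satisfy the pointwise ergodic theorem for other reasons.

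We end by comparing three groups. Together they show that abelian rank does not determine how fast tempered sequences must grow.

\begin{example*}
The group $\Z^2\rtimes_A\Z$, with $A\in\mathrm{SL}_2(\Z)$ hyperbolic, has abelian rank $2$. All of its tempered sequences are super-exponential by corollary \ref{cor:qual}. By theorem \ref{thm:linear} no better lower bound holds.

The group $\Z\wr\Z$ has infinite abelian rank. It is torsion-free, and it embeds in $\GL_2(\Q(t))$ but, having infinite Hirsch length, in no $\GL_d(\Q)$. By theorem \ref{thm:hirsch} there is a definite super-exponential rate which all of its tempered sequences exceed. By theorem \ref{thm:linear}, one of them satisfies $|F_n|\le\exp(n^D)$.

The first Grigorchuk group is an amenable torsion group, so it has abelian rank $0$ and is not virtually indicable. Its growth is at least $\exp(c\sqrt r)$ for some $c>0$ \cite{Gri}. By corollary \ref{cor:double}, every tempered sequence in this group, or in any amenable group containing it, eventually exceeds $\exp(\lambda^n)$ for every $\lambda$.
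\end{example*}

\end{document}
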